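\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\usepackage{hyperref}

\title{Gluing Fourier-Mukai Partners in Affine Coordinates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\perf}{\mathsf{Perf}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\supp}{Supp}
\DeclareMathOperator{\spc}{Spc}
\DeclareMathOperator{\spec}{Spec}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Th}{Th}
\DeclareMathOperator{\cone}{cone}
\newcommand{\T}{\mathcal T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cS}{\mathcal S}
\newcommand{\cH}{\mathcal H}
\newcommand{\cP}{\mathcal P}
\newcommand{\fm}{\mathsf{FM}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
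\theoremstyle{definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{construction}[theorem]{Construction}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

\begin{abstract}
Every equivalence $\perf X\simeq\T$, with $X$ a smooth projective variety, realizes $X$ as a set of thick subcategories of the triangulated category $\T$. Ito proved that the union of these copies, the Fourier-Mukai locus, is a smooth scheme in which each copy is open. His proof uses Fourier-Mukai kernels and a moduli space of complexes, and a later proof by Ito and Matsui uses the structure sheaf of the triangular spectrum. In this paper we give a short proof that needs none of these. A sum of Koszul complexes shows that two copies meet in an open set, and the transition map is obtained by applying the equivalence to homogeneous coordinates.
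\end{abstract}

\tableofcontents

\section{Introduction}

\subsection*{Background}

A smooth projective variety $X$ is determined by its derived category $\perf X$ if its canonical or anti-canonical bundle is ample \cite{BO01}, but not in general. The smooth projective varieties $X$ that admit an equivalence $\eta:\perf X\simeq\T$ with a given triangulated category are the \textbf{Fourier-Mukai partners} of $\T$, and $\FM\T$ denotes the set of their isomorphism classes. Such an $\eta$ carries the derived tensor product to a tensor product $\otimes_{X,\eta}$ on $\T$. By a theorem of Balmer \cite{Bal05}, the \textbf{tt-spectrum} $\spec_{\otimes_{X,\eta}}\T$ is a copy of $X$ whose points are thick subcategories of $\T$. Matsui \cite{Mat21} placed all these copies inside one space, the \textbf{triangular spectrum} $\spc_\vartriangle\T$.

Ito \cite{Ito23} introduced their union $\spc^\fm\T$, the \textbf{Fourier-Mukai locus}, and related its shape to flops, spherical twists and $K$-equivalence. His main theorem says that the copies glue as schemes.

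\begin{theorem}[{\cite[Theorem 1.2]{Ito23}}; Theorem \ref{main} below]\label{intro}
If $\FM\T\neq\emptyset$, then $\spc^\fm\T$ underlies a smooth scheme $\spec^\fm\T$, locally of finite type, which contains every $\spec_{\otimes_{X,\eta}}\T\cong X$ as an open subscheme. Its Krull dimension is $\dim X$ for every $X\in\FM\T$.
\end{theorem}

The difficulty is to show that two copies meet in an open subset of each, and that they induce the same scheme structure there. We know of two earlier approaches.
\begin{enumerate}
\item In \cite[\S4.1]{Ito23}, common points are related to skyscraper sheaves by lemmas of Hirano and Ouchi \cite{HO22}. Openness comes from \cite[Corollary 6.14]{Huy06}, which requires a Fourier-Mukai kernel and hence Orlov's representability theorem. The transition maps come from Calabrese's open immersions \cite{Cal17} into Inaba's algebraic space of simple complexes \cite{Ina02}.
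\item Ito and Matsui \cite[Theorems 3.2 and 4.5]{IM25} show that each copy is open in $\spc_\vartriangle\T$, and then restrict the structure sheaf of that space. Their deduction is short, but it has substantial inputs. Openness uses Orlov's generation theorem \cite{Orl09} and Matsui's comparison of two notions of prime \cite{Mat21}, which rests on the classification of thick tensor ideals. The sheaf is built from centers of Verdier quotients. Its identification with $\cO_X$ in \cite{Mat23} uses the localization theorem for perfect complexes and a Mayer-Vietoris computation of the center modulo locally nilpotent elements. Matsukawa \cite{Mk25a,Mk25b} extends this approach to more general schemes by means of enhancements.
\end{enumerate}

\subsection*{Overview}

Our proof writes the transition maps down. Let $\Phi:\perf Y\simeq\perf X$ be an equivalence, and regard the homogeneous coordinates on $Y\subset\mathbb P^N$ as morphisms $s_0,\dots,s_N:\cO_Y(-1)\to\cO_Y$. From their Koszul complexes we build an object $C$ supported on the hyperplane $s_0=0$. On the open set $U=X\setminus\supp\Phi(C)$, the complex $\Phi(\cO_Y)$ turns out to be a shifted line bundle and $\Phi(s_0)$ is invertible. Thus the entries of
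\[
\bigl(\Phi(s_1)\Phi(s_0)^{-1},\ \dots,\ \Phi(s_N)\Phi(s_0)^{-1}\bigr)
\]
are regular functions on $U$. They are the coordinates of the transition map (Proposition \ref{key}).

The argument involves no kernels, moduli spaces, enhancements, quotient categories or centers, and no generation or classification theorem. It uses textbook facts on supports of complexes, together with Serre duality for the statement on dimensions. Balmer's theorem serves only to translate between $X$ and its tt-spectrum. The assumption of characteristic zero made in \cite{Ito23} is not needed.

Several ideas are borrowed. Recognizing skyscraper sheaves by their self-extensions, and line bundles by their morphisms to skyscraper sheaves, is the method of Bondal and Orlov \cite{BO01}, who also recover coordinates from morphisms between line bundles. Detecting an affine chart by one object supported on a hyperplane section is the idea of \cite[Theorem 3.2]{IM25}. We use a different object, and need only a weaker property of it. Li, Lin and Zhao \cite[\S3.2]{LLZ24} use a generator to spread a correspondence of skyscraper sheaves from one closed point to a neighborhood, which is close to the first step of Proposition \ref{key}; see also \cite{Liu11}. The dimension argument is the standard one \cite[Proposition 4.1]{Huy06}. Our contribution is to combine these ideas with the formula above into a direct proof.

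Section \ref{prelim} contains the definitions and two standard lemmas, with proofs. Section \ref{transition} constructs the transition maps, and Section \ref{locus} glues along them.

\section{Preliminaries}\label{prelim}

We fix an algebraically closed field $k$ of any characteristic. Schemes and their morphisms are over $k$. Triangulated categories are $k$-linear and essentially small, and equivalences are $k$-linear and triangulated. The letters $X$ and $Y$ denote smooth projective (integral) varieties, so that $\perf X$ is the bounded derived category of coherent sheaves on $X$. Tensor products and duals are derived. Points are not assumed to be closed.

\begin{notation}
For $F,G\in\perf X$, put $\Hom^*(F,G)=\bigoplus_i\Hom(F,G[i])$. The \textbf{support} $\supp F$ is the union of the supports of the cohomology sheaves $\cH^i(F)$. It is closed, and $\supp(F\otimes G)=\supp F\cap\supp G$. For $x\in X$, put
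\[
\cS_X(x)=\{F\in\perf X\mid x\notin\supp F\}.
\]
Write $\Th\T$ for the set of thick subcategories of $\T$. An equivalence $\eta:\perf X\simeq\T$ gives a map
\[
\iota_\eta:X\to\Th\T,\qquad x\mapsto\eta(\cS_X(x)),
\]
where we take the essential image. This map is injective, because $\cO_Z\in\cS_X(x)$ holds for a closed subvariety $Z$ exactly when $x\notin Z$.
\end{notation}

Balmer's theorem \cite[Theorem 6.3(a)]{Bal05} states that $x\mapsto\cS_X(x)$ underlies an isomorphism of ringed spaces from $X$ to the tt-spectrum of $\perf X$. Hence $\spec_{\otimes_{X,\eta}}\T$ is the set $\iota_\eta(X)$ with the scheme structure transported from $X$. The reader may take this as its definition.

\begin{definition}[{\cite[Definition 4.1]{Ito23}}]\label{def}
The \textbf{Fourier-Mukai locus} of $\T$ is the set
\[
\spc^\fm\T=\bigcup_{X\in\FM\T}\ \bigcup_{\eta:\perf X\simeq\T}\iota_\eta(X)\ \subset\ \Th\T,
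\]
with the topology generated by the sets $\iota_\eta(W)$ for $W\subset X$ open.
\end{definition}

We will use two consequences of the Nullstellensatz. In a scheme locally of finite type, a closed subset is determined by its closed points. A morphism between reduced schemes locally of finite type is determined by its underlying map of sets.

The first lemma is a form of Nakayama's lemma.

\begin{lemma}\label{fiber}
Let $F\in\perf X$ and let $x\in X$ be a closed point.
\begin{enumerate}
\item We have $x\in\supp F$ if and only if $\Hom^*(F,k(x))\neq0$.
\item If $\dim_k\Hom^*(F,k(x))=1$, then near $x$ the complex $F$ is isomorphic to a shift of $\cO_X$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $\Hom^*(F,k(x))$ can be computed on any open neighborhood of $x$. In particular it vanishes if $x\notin\supp F$. On a small affine neighborhood, represent $F$ by a bounded complex of free modules of finite rank. If a matrix entry of a differential is nonzero at $x$, shrink the neighborhood to make it a unit and split off an acyclic summand $\cO\xrightarrow{\sim}\cO$. After finitely many steps all differentials vanish at $x$. The total rank of the complex is then $\dim_k\Hom^*(F,k(x))$, and the cases of rank $0$ and $1$ give the remaining claims.
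\end{proof}

The second is due to Bondal and Orlov \cite[proof of Proposition 2.2]{BO01}; see also \cite[Lemma 4.5]{Huy06}.

\begin{lemma}\label{point}
Suppose that $E\in\perf Y$ has finite support, that $\End(E)=k$, and that $\Hom(E,E[i])=0$ for $i<0$. Then $E$ is a shift of $k(y)$ for a closed point $y\in Y$.
\end{lemma}

\begin{proof}
A complex with finite support is a direct sum of complexes supported at single points. Since $\End(E)=k$, the support of $E$ is one point $y$. Let $a\le b$ be the least and greatest degrees in which $E$ has cohomology. Both $\cH^a(E)$ and $\cH^b(E)$ are nonzero $\cO_{Y,y}$-modules of finite length, so there is a map $u:\cH^b(E)\twoheadrightarrow k(y)\hookrightarrow\cH^a(E)$. Its composite with the truncation maps,
\[
E[b]\to\cH^b(E)\xrightarrow{u}\cH^a(E)\to E[a],
\]
induces $u$ on $\cH^0$ and is therefore nonzero. This forces $a=b$. Now $u$ is a nonzero endomorphism of the sheaf $E[a]$, so it is invertible, and $E[a]\cong k(y)$.
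\end{proof}

\section{Koszul complexes and transition maps}\label{transition}

In this section we treat one affine chart of one Fourier-Mukai partner. We begin with the object that detects the chart.

\begin{construction}\label{koszul}
Choose a closed embedding $Y\subset\mathbb P^N$, with homogeneous coordinates $s_0,\dots,s_N:\cO_Y(-1)\to\cO_Y$. Put $V=Y\cap\{s_0\neq0\}$, a closed subscheme of $\mathbb A^N$ with coordinates $s_1/s_0,\dots,s_N/s_0$. Define
\[
K_j=\cone(s_0)\otimes\dots\otimes\cone(s_j)\quad(0\le j\le N),
\qquad C=\bigoplus_{j=0}^N K_j^\vee.
\]
The support of the cone of a linear form is its zero locus in $Y$. In particular, $C|_V=0$.
\end{construction}

\begin{lemma}\label{test}
If $E\in\perf Y$ satisfies $\Hom^*(C,E)=0$, then $\supp E$ is a finite subset of $V$.
\end{lemma}

\begin{proof}
A closed subset of $\mathbb P^N$ that misses a hyperplane is both projective and affine, hence finite. Put
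\[
Z_j=\supp(K_j\otimes E)=\supp E\cap\{s_0=\dots=s_j=0\}.
\]
It suffices to show that $Z_0=\emptyset$. Otherwise, since $Z_N=\emptyset$, there is a $j$ with $Z_j\neq\emptyset$ and $Z_{j+1}=\emptyset$. Then $Z_j$ misses the hyperplane $s_{j+1}=0$, so it is finite. As sheaves with finite support have no higher cohomology, we get
\[
\Hom^*(K_j^\vee,E)=H^*(Y,K_j\otimes E)=\bigoplus_i\Gamma\bigl(Y,\cH^i(K_j\otimes E)\bigr)\neq0,
\]
contrary to the hypothesis.
\end{proof}

We can now construct the transition map.

\begin{proposition}\label{key}
In the notation of Construction \ref{koszul}, let $\Phi:\perf Y\simeq\perf X$ be an equivalence and put $U=X\setminus\supp\Phi(C)$. Then there is a morphism $f:U\to V$ such that
\[
\Phi\bigl(\cS_Y(f(x))\bigr)=\cS_X(x)\qquad\text{for every point }x\in U.
\]
\end{proposition}

\begin{proof}
We may assume that $U\neq\emptyset$.

\emph{Step 1: closed points.} Let $x\in U$ be closed and put $E=\Phi^{-1}(k(x))$. Then $\Hom^*(C,E)\cong\Hom^*(\Phi(C),k(x))=0$, so $\supp E$ is a finite subset of $V$ by Lemma \ref{test}. Since $E$ has the same self-extensions as $k(x)$, Lemma \ref{point} shows that $E$ is a shift of $k(y_x)$ for a closed point $y_x\in V$. Hence, for all $F\in\perf Y$,
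\begin{equation}\label{dims}
\dim_k\Hom^*(\Phi(F),k(x))=\dim_k\Hom^*(F,k(y_x)),
\end{equation}
and so, by Lemma \ref{fiber}(i),
\begin{equation}\label{supports}
x\in\supp\Phi(F)\iff y_x\in\supp F.
\end{equation}

\emph{Step 2: coordinates.} Put $L=\Phi(\cO_Y)|_U$. By \eqref{dims} and Lemma \ref{fiber}(ii), $L$ is locally a shift of $\cO_U$. As $U$ is connected, $L$ is a shift of a line bundle, and $\End(L)=\Gamma(U,\cO_U)$. By \eqref{supports} for $F=\cone(s_0)$, the morphism $\Phi(s_0)$ is invertible over $U$. We thus obtain regular functions
\[
g_i=\Phi(s_i)|_U\circ\bigl(\Phi(s_0)|_U\bigr)^{-1}\in\End(L)=\Gamma(U,\cO_U),\qquad 1\le i\le N.
\]
Fix $i$ and a closed point $x\in U$, and let $\lambda=(s_i/s_0)(y_x)\in k$. The support of $F=\cone(s_i-\lambda s_0)$ contains $y_x$. By \eqref{supports} and the $k$-linearity of $\Phi$, the point $x$ lies in the support of
\[
\Phi(F)|_U\cong\cone\bigl(\Phi(s_i)-\lambda\Phi(s_0)\bigr)\big|_U\cong\cone(g_i-\lambda:L\to L).
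\]
This says that $g_i(x)=\lambda$. Therefore $(g_1,\dots,g_N):U\to\mathbb A^N$ sends each closed point $x$ to $y_x\in V$. Since $U$ is reduced and $V$ is closed in $\mathbb A^N$, it factors through a morphism $f:U\to V$.

\emph{Step 3: all points.} For $F\in\perf Y$, the closed subsets $U\cap\supp\Phi(F)$ and $f^{-1}(\supp F)$ of $U$ have the same closed points by \eqref{supports}, so they are equal. Thus, for every $x\in U$, we have $\Phi(F)\in\cS_X(x)$ if and only if $F\in\cS_Y(f(x))$.
\end{proof}

\section{Fourier-Mukai loci as schemes}\label{locus}

\subsection{Construction}

All copies of the partners lie in one set, so the cocycle condition for their transition maps will be automatic.

\begin{theorem}\label{main}
Suppose that $\FM\T\neq\emptyset$. The space $\spc^\fm\T$ has a scheme structure $\spec^\fm\T$ for which every inclusion $\spec_{\otimes_{X,\eta}}\T\subset\spec^\fm\T$ underlies an open immersion. This structure is unique up to a unique isomorphism that is the identity on points. The scheme is smooth and locally of finite type, and $\dim\spec^\fm\T=\dim X$ for every $X\in\FM\T$.
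\end{theorem}

\begin{proof}
\emph{Overlaps.} Take $\eta:\perf X\simeq\T$ and $\xi:\perf Y\simeq\T$, and put $\Phi=\eta^{-1}\circ\xi$. Consider the subset and the map of sets
\[
X_{\eta\xi}=\iota_\eta^{-1}(\iota_\xi(Y))\subset X,\qquad
\phi_{\xi\eta}=\iota_\xi^{-1}\circ\iota_\eta:X_{\eta\xi}\to Y.
\]
Let $x\in X_{\eta\xi}$ be any point and put $y=\phi_{\xi\eta}(x)$, so that $\Phi(\cS_Y(y))=\cS_X(x)$. Number the coordinates in Construction \ref{koszul} so that $y\in V$. Then $C\in\cS_Y(y)$, hence $\Phi(C)\in\cS_X(x)$. In other words, $x$ lies in the open set $U$ of Proposition \ref{key}. That proposition gives $U\subset X_{\eta\xi}$ and $\phi_{\xi\eta}|_U=f$. So $X_{\eta\xi}$ is open in $X$, and $\phi_{\xi\eta}$ locally underlies a morphism.

\emph{Gluing.} Morphisms between reduced schemes locally of finite type are determined by their underlying maps. Hence these local morphisms patch to a morphism $\phi_{\xi\eta}$. For the same reason the identities $\phi_{\eta\eta}=\mathrm{id}$ and $\phi_{\zeta\xi}\circ\phi_{\xi\eta}=\phi_{\zeta\eta}$, which hold on overlaps as maps of sets, hold as identities of morphisms. In particular, $\phi_{\xi\eta}:X_{\eta\xi}\to Y_{\xi\eta}$ is an isomorphism with inverse $\phi_{\eta\xi}$. Gluing along these isomorphisms \cite[Exercise II.2.12]{Har77} gives a scheme with underlying set $\spc^\fm\T$ in which each $\iota_\eta$ is an open immersion. The open subsets of the copies $\iota_\eta(X)$ form a basis, so the topology is that of Definition \ref{def}. The scheme is smooth and locally of finite type because each $X$ is. Any two scheme structures as in the statement are identified over each $\iota_\eta(X)$. These identifications are the identity on points, so they are unique and they patch.

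\emph{Dimension.} The dimension of a scheme is the supremum of the dimensions in an open cover, so it remains to show that $\dim X=\dim Y$. By Serre duality and the Yoneda lemma, $\Phi$ intertwines the Serre functors $-\otimes\omega_Y[\dim Y]$ and $-\otimes\omega_X[\dim X]$. For a closed point $y\in Y$ we have $k(y)\otimes\omega_Y\cong k(y)$, so the nonzero bounded complex $E=\Phi(k(y))$ satisfies
\[
E[\dim Y]\cong E\otimes\omega_X[\dim X].
\]
Comparing the top degrees in which the two sides have cohomology gives $\dim X=\dim Y$.
\end{proof}

\subsection{Comparison with earlier descriptions}

The proof of Theorem \ref{intro} is complete. The same argument yields two further known facts. The first is the description of the overlaps that underlies the examples in \cite{Ito23} (cf.\ \cite[Lemma 4.11]{Ito23}).

\begin{corollary}
Let $\eta$, $\xi$ and $\Phi$ be as in the proof of Theorem \ref{main}. A closed point $x\in X$ lies in $X_{\eta\xi}$ if and only if $\Phi^{-1}(k(x))$ is a shift of $k(y)$ for a closed point $y\in Y$. In that case $y=\phi_{\xi\eta}(x)$.
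\end{corollary}

\begin{proof}
If $x\in X_{\eta\xi}$, then $x\in U$ for a suitable numbering of the coordinates, and Step 1 of Proposition \ref{key} applies. Conversely, if $\Phi^{-1}(k(x))$ is a shift of $k(y)$, then $\Phi(\cS_Y(y))=\cS_X(x)$ by Lemma \ref{fiber}(i).
\end{proof}

The second is \cite[Proposition 4.2(iii)]{IM25}. Recall that the sets $\{\cP\mid M\in\cP\}$, for $M\in\T$, form a basis of a topology on $\Th\T$, and that $\spc_\vartriangle\T$ is topologized as a subspace of $\Th\T$.

\begin{corollary}
The topology of $\spec^\fm\T$ is the subspace topology from $\Th\T$. Thus Theorem \ref{main} also holds when $\spc^\fm\T$ is regarded as a subspace of the triangular spectrum.
\end{corollary}

\begin{proof}
Put $D(M)=\{\cP\in\spc^\fm\T\mid M\in\cP\}$. This set is open in $\spec^\fm\T$, since its preimage under $\iota_\eta$ is $X\setminus\supp\eta^{-1}(M)$. Conversely, take $\xi:\perf Y\simeq\T$, and take $V$ and $C$ as in Construction \ref{koszul}. We have $\iota_\xi(V)\subset D(\xi(C))$ because $C|_V=0$. Proposition \ref{key}, applied to each $\eta^{-1}\circ\xi$, gives the opposite inclusion. Hence
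\[
\iota_\xi(V\setminus Z)=D\bigl(\xi(C\oplus\cO_Z)\bigr)
\]
for every closed subscheme $Z\subset Y$. The sets on the left form a basis of the topology of $\spec^\fm\T$.
\end{proof}

\begin{remark}
By the uniqueness in Theorem \ref{main}, our scheme is the one constructed in \cite{Ito23} and in \cite{IM25}. Ito and Matsui prove in addition that it is open in the whole triangular spectrum. That statement is not part of Theorem \ref{intro}, and we neither use nor reprove it.
\end{remark}

\end{document}
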